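\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
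\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Log canonical centers on smooth varieties]{Log canonical centers on smooth varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kawamata, a minimal log canonical center of a pair on a smooth complex variety is normal and Cohen--Macaulay. We show that this theorem is false in every characteristic $p>0$, already on the affine space $\bA^{2p+1}$. The centers we construct are not even seminormal, and every affine scheme of finite type occurs as the conductor of such a center. In characteristic $2$ we find a minimal center in $\bA^{10}$ which is normal but not Cohen--Macaulay. We also show that Nadel vanishing fails for a log canonical Fano pair on $\bP^1\times\bP^{2p-1}$ whose only center is smooth.
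\end{abstract}

\maketitle

\section{Introduction}

Log canonical centers are the subvarieties along which one argues by induction on dimension in birational geometry. They are the basis of the work on Fujita's conjecture in \cite{AS95,Hel97,Kaw97}, where one creates a center on a smooth variety and then lifts sections from it. In characteristic zero these subvarieties have very mild singularities. Suppose that $X$ is smooth, or just KLT, and that $(X,\Delta)$ is log canonical. Kawamata proved that each minimal center is normal and has rational singularities, and so is Cohen--Macaulay \cite{Kaw97,Kaw98}; see also \cite{FG12}. Moreover every center, minimal or not, is seminormal and in fact Du~Bois \cite{Amb03,KK10}.

In characteristic $p>0$ there are analogous statements for centers of $F$-purity \cite{Sch10}, and normality of minimal log canonical centers is known for $\bQ$-factorial KLT threefolds when $p>5$ \cite{HX15,DH16}. On the other hand, Cascini and Tanaka found a PLT threefold with a non-normal center when $p=2$ \cite{CT19}. Bernasconi, using the Fano varieties of \cite{Tot19}, found PLT examples of dimension $2p+2$ for each $p\geq 3$ \cite{Ber19}. The centers in both papers are divisors, and this forces the ambient variety to be singular. Indeed, a PLT divisor on a smooth variety is Cohen--Macaulay, and it is regular in codimension one by \cite[Theorem 2.31]{Kol13}.

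This leaves the question of whether Kawamata's theorem holds on \emph{smooth} varieties, which is the case relevant to Fujita's conjecture. There was some reason for hope, since Grauert--Riemenschneider vanishing holds over a smooth variety in every characteristic \cite{CR11}, and holds in degree one over a Cohen--Macaulay KLT variety \cite{BKR25}. We answer the question negatively for every $p$. In the statements below, $k$ is an algebraically closed field of characteristic $p>0$.

\begin{theoremA}[Theorem \ref{thm.Small}, Theorem \ref{thm.Conductor}]
There is a log canonical pair $(\bA^{2p+1}_k,\Delta)$ with exactly one log canonical center, and this center is neither seminormal nor $\mathrm{S}_2$.

Furthermore, suppose that $\Sigma$ is any nonempty affine scheme of finite type over $k$. Then there is a log canonical pair on some affine space with exactly one log canonical center $W$, such that the normalization of $W$ is an affine space and the conductor subscheme of $W$ is isomorphic to $\Sigma$.
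\end{theoremA}

For instance, when $\Sigma$ is a point the center is obtained from $\bA^{p+1}$ by collapsing a single tangent vector. Assuming normality does not rescue the rest of Kawamata's theorem, at least for $p=2$.

\begin{theoremB}[Theorem \ref{thm.NonCM}]
If $p=2$, there is a log canonical pair $(\bA^{10}_k,\Delta)$ whose only log canonical center is normal but not Cohen--Macaulay.
\end{theoremB}

In characteristic zero, normality is deduced from Nadel vanishing. Kawamata--Viehweg vanishing is known to fail on suitable blowups of $\bP^2$ in characteristic $p$ \cite{CT18}. We show that Nadel vanishing fails even for a log canonical Fano pair in which both the variety and the center are products of two projective spaces.

\begin{theoremC}[Theorem \ref{thm.Nadel}]
On $X=\bP^1_k\times\bP^{2p-1}_k$ there is a $\bQ$-divisor $\Delta\geq0$ such that $(X,\Delta)$ is log canonical, $-(K_X+\Delta)$ is ample, the only log canonical center is isomorphic to $\bP^1\times\bP^{p-1}$, and
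\[
H^1\big(X,\cJ(X,\Delta)\otimes\cL\big)\neq0
\]
for a globally generated line bundle $\cL$. If $p\geq3$, one may take $\cL$ to be very ample.
\end{theoremC}

All three results come from one criterion, Theorem \ref{thm.Main}, for a purely inseparable cover of a smooth variety to be a minimal center. We state here only its simplest case, which concerns rings containing a Rees algebra.

\begin{theoremD}[Corollary \ref{cor.Rees}]
Suppose that $Y=\Spec C$ is a smooth affine variety and that $\fb\subseteq C$ is a nonzero ideal such that $(Y,\fb^{p-1})$ is KLT. Let $\tau$ be a variable and let $R$ be any ring with
\[
C[\fb\tau,\tau^p]\subseteq R\subseteq C[\tau].
\]
Then $\Spec R$ is the only log canonical center of a log canonical pair on the product of $Y$ with an affine space.
\end{theoremD}

The mechanism is as follows. A purely inseparable cover is cut out set-theoretically by equations $u_j^p=f_j$, one for each generator of its coordinate ring. At a general point of the cover, a generator which does not enlarge the function field contributes a $p$th power to the ideal, and so it raises the log canonical threshold by exactly $1/p$. Because its equation is monic of degree $p$, it raises the threshold by at least $1/p$ at every other point. Thus the threshold cannot distinguish a cover from its partial normalizations.

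Our non-normal centers all have dimension greater than $p$. We do not know what happens when $p$ is large compared to the dimension; see Question \ref{quest.LargeP}.

\section{Preliminaries}

Here we fix notation for valuations, prove two lower bounds for log discrepancies, and explain how to replace a linear system by a $\bQ$-divisor. We use neither resolution of singularities nor Bertini theorems.

\begin{setting}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are integral, separated and of finite type over $k$. Boundary divisors are effective $\bQ$-divisors.
\end{setting}

\subsection{Valuations and log discrepancies}

Let $X$ be a smooth variety. By a \emph{valuation over $X$} we mean either the trivial valuation of $k(X)$, or $v=\lambda\ord_E$, where $\lambda$ is a positive integer and $E$ is a prime divisor on a normal variety $X'$ which is proper and birational over $X$. The \emph{center} of $v$ is the image of $E$ in $X$, and its \emph{log discrepancy} is
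\[
A_X(v)=\lambda\,(1+\ord_E K_{X'/X})>0.
\]
The trivial valuation has center $X$ and log discrepancy $0$. If $X'\to X$ is any birational morphism of smooth varieties, proper or not, and $v$ has a center on $X'$, then
\begin{equation}\label{eq.Change}
A_X(v)=A_{X'}(v)+v(K_{X'/X}).
\end{equation}

A pair $(X,\Delta)$ is \emph{log canonical} if $A_X(v)\geq v(\Delta)$ for every $v$, and it is \emph{KLT} if the inequality is strict for every nontrivial $v$. The \emph{log canonical centers} of a log canonical pair are the centers of the nontrivial $v$ with $A_X(v)=v(\Delta)$. The same terms apply to $(X,\fa^c)$, with $c\,v(\fa)$ in place of $v(\Delta)$.

The next lemma is our substitute for a log resolution.

\begin{lemma}\label{lem.Restrict}
Suppose that $Y$ is a smooth affine variety, that $\fb=(g_1,\dots,g_s)$ is a nonzero ideal on $Y$, and that $v$ is a valuation over $Y\times\bA^n$. Then $w=v|_{k(Y)}$ is a valuation over $Y$. Moreover, there are a birational morphism $Y'\to Y$ from a smooth affine variety and a smooth divisor $F\subseteq Y'$ such that:
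\begin{enumerate}
\item[(a)] $v$ has a center on $Y'\times\bA^n$,
\item[(b)] $A_Y(w)=v(F)+v(K_{Y'/Y})$, and
\item[(c)] $\fb\cdot\cO_{Y'}$ is generated by one of the $g_i$.
\end{enumerate}
If $w$ is trivial, one may take $Y'$ to be open in $Y$ and $F$ to be empty.
\end{lemma}

\begin{proof}
If $w$ is trivial, choose $g_i\neq0$ and let $Y'$ be the locus where $g_i$ is invertible. Otherwise, Zariski's lemma \cite[Lemma 2.45]{KM98} says that after finitely many blowups of $Y$, the center of $w$ is a divisor $F$ at whose generic point the model is regular. Hence $w$ is a multiple of $\ord_F$. Let $Y'$ be a sufficiently small affine neighborhood of this generic point. Then (b) and (c) are clear, and (a) holds because $v$ is nonnegative on $\cO(Y')$ and on the coordinates of $\bA^n$.
\end{proof}

\subsection{Lower bounds from $F$-purity}

We use two results of Hara and Watanabe. Let $(R,\fm)$ be the local ring of a closed point of a smooth variety, and let $\Gamma\geq0$ be a $\bQ$-divisor on $\Spec R$. First, by Fedder's criterion, $(R,\Gamma)$ is $F$-pure if for every $Q=p^e$ the equation of $\lfloor(Q-1)\Gamma\rfloor$ is not in $\fm^{[Q]}$; see \cite{Fed83} and \cite[Section 2]{HW02}. Second, an $F$-pure pair is log canonical \cite[Theorem 3.3]{HW02}. The following consequence is standard.

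\begin{lemma}\label{lem.Fedder}
Suppose that $D$ is a reduced simple normal crossings divisor on a smooth variety $X$, and that $v$ is a valuation over $X$.
\begin{enumerate}
\item[(a)] Let $x$ be a closed point of the center of $v$, and let $T$ be the intersection of the components of $D$ through $x$, with $T=X$ if there are none. Suppose that $d\geq1$, that $h\in\cO_{X,x}$, and that $h|_T$ has order at most $d$ at $x$. Then
\[
A_X(v)\geq v(D)+\tfrac1d\,v(h).
\]
\item[(b)] We have $A_X(v)\geq v(D)$. If equality holds, then the center of $v$ is a stratum of $(X,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), work in $(\cO_{X,x},\fm)$ and write $D=\Div(x_1\cdots x_s)$. Set $H=\frac1d\Div(h)$. Since $h|_T\neq0$, the divisors $H$ and $D$ have no common component. If $h_Q$ is an equation of $\lfloor(Q-1)H\rfloor$, then $h_Q^d$ divides $h^{Q-1}$, and so $h_Q|_T$ has order at most $Q-1$. Hence
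\[
h_Q\notin(x_1,\dots,x_s)+\fm^{[Q]}=\big(\fm^{[Q]}:(x_1\cdots x_s)^{Q-1}\big).
\]
Thus $(X,D+H)$ is $F$-pure at $x$, and therefore log canonical at $x$.

The inequality in (b) is the case $h=1$. Suppose that the center $Z$ of $v$ is not a stratum, and let $x\in Z$ be general. Then $Z$ is smooth at $x$ and has smaller dimension than $T$. So some $h$ vanishes on $Z$ and has order one on $T$. Since $v(h)>0$, part (a) gives $A_X(v)>v(D)$.
\end{proof}

\begin{lemma}\label{lem.Monic}
Suppose that $X$ is a smooth affine variety and that $h\in\cO(X)[u]$ is monic of degree $p$. If $v$ is a valuation over $X\times\bA^1$ and $w=v|_{k(X)}$, then
\[
A_{X\times\bA^1}(v)\geq A_X(w)+\tfrac1p\,v(h).
\]
\end{lemma}

\begin{proof}
Choose $X'\to X$ and $F$ as in Lemma \ref{lem.Restrict}. On each line $\{x'\}\times\bA^1$, the function $h$ has order at most $p$ at every point. So Lemma \ref{lem.Fedder}(a), with $D=F\times\bA^1$, gives $A_{X'\times\bA^1}(v)\geq v(F)+\frac1pv(h)$. Now add $v(K_{X'/X})$ to both sides and use \eqref{eq.Change}.
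\end{proof}

\subsection{From linear systems to divisors}

The linear systems we use are inseparable, and their general members are badly singular. We therefore keep track of a uniform bound on all members.

\begin{definition}\label{def.Isolate}
Let $X$ be a smooth variety, let $V\subseteq H^0(X,\cL)$ be a nonzero finite dimensional space of sections of a line bundle, and let $\fa$ be its base ideal. Let $c\geq1/p$ be rational. We say that $(V,c)$ \emph{isolates} a subvariety $W\subseteq X$ if the following hold.
\begin{enumerate}
\item[(a)] For every valuation $v$ over $X$ and every nonzero $\ell\in V$,
\[
A_X(v)\geq\big(c-\tfrac1p\big)v(\fa)+\tfrac1p\,v(\ell).
\]
\item[(b)] Some nontrivial $v$ satisfies $A_X(v)=c\,v(\fa)$, and every such $v$ has center $W$.
\end{enumerate}
\end{definition}

Since $v(\ell)\geq v(\fa)$, condition (a) implies that $(X,\fa^c)$ is log canonical. As in \cite{Tan17}, we pass to a divisor by using many members with small coefficients.

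\begin{lemma}\label{lem.Divisor}
If $(V,c)$ isolates $W$, then there is a $\bQ$-divisor $\Delta\geq0$ with $\Delta\sim_{\bQ}c\cL$ such that $(X,\Delta)$ is log canonical and $W$ is its only log canonical center.
\end{lemma}

\begin{proof}
Let $n=\dim V$ and fix an integer $M>pcn$. As $k$ is infinite, we can choose $\ell_1,\dots,\ell_M\in V$, any $n$ of which form a basis. Set $\Delta=\frac cM\sum_i\Div(\ell_i)$.

Fix $v$ and put $a(v)=A_X(v)-c\,v(\fa)\geq0$. The sections $\ell$ with $v(\ell)>v(\fa)$ form a proper subspace of $V$, which contains fewer than $n$ of the $\ell_i$. For each of these, $v(\ell_i)-v(\fa)\leq p\,a(v)$ by Definition \ref{def.Isolate}(a). Therefore
\[
\Big(1-\frac{pcn}{M}\Big)a(v)\ \leq\ A_X(v)-v(\Delta)\ \leq\ a(v).
\]
So $A_X(v)-v(\Delta)$ is nonnegative, and it vanishes exactly when $a(v)$ does.
\end{proof}

\section{Log canonical centers via inseparable covers}

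The goal of this section is our general criterion, Theorem \ref{thm.Main}. We begin with notation.

\begin{setting}\label{set.Cover}
Let $B=\Spec P$ be a smooth affine variety with function field $K$, and let $f=(f_1,\dots,f_n)$ be a list of elements of $P$. The field $L=K(f_1^{1/p},\dots,f_n^{1/p})$ has degree $p^r$ over $K$ for some $r$, and we assume that $r\geq1$. Let $X_f=B\times\bA^n$, with coordinates $u_1,\dots,u_n$ on the second factor. Let $V_f$ be the $k$-span of the functions $u_j^p-f_j$, and let $\fa_f$ be the ideal they generate. Finally set
\[
W_f=\Spec P[f_1^{1/p},\dots,f_n^{1/p}]\subseteq X_f,\qquad c_f=r+\frac{n-r}{p}.
\]
The zero scheme of $\fa_f$ maps homeomorphically onto $B$, and so its reduction is $W_f$.
\end{setting}

We first treat the points where the differentials of the $f_j$ have full rank.

\begin{lemma}\label{lem.Local}
In Setting \ref{set.Cover}, let $F\subseteq B$ be a smooth divisor, possibly empty. Let $x\in W_f$ be a closed point with image $b\in B$. Suppose that some $r$ of the $df_j$ are linearly independent on $T_bF$ if $b\in F$, and on $T_bB$ otherwise. Then:
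\begin{enumerate}
\item[(a)] If the center of $v$ contains $x$ and $0\neq\ell\in V_f$, then
\[
A_{X_f}(v)\geq v(F)+\big(c_f-\tfrac1p\big)v(\fa_f)+\tfrac1p\,v(\ell).
\]
\item[(b)] Among the nontrivial $v$ whose center contains $x$, some satisfy $A_{X_f}(v)=c_f\,v(\fa_f)$, and all that do have center $W_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the independent differentials are $df_1,\dots,df_r$. We work near $x$ and drop the subscript $f$. Set $\sigma_i=u_i^p-f_i$ for $i\leq r$.

\begin{claim}\label{claim.Form}
There are $q_{r+1},\dots,q_n\in\fm_x$ such that
\[
\fa\cdot\cO_{X,x}=(\sigma_1,\dots,\sigma_r,q_{r+1}^p,\dots,q_n^p).
\]
Moreover the $\sigma_i$ and the $q_j$, together with an equation of $F$ if $b\in F$, are part of a regular system of parameters.
\end{claim}

\begin{proof}[Proof of claim]
Let $Z\subseteq B\times\bA^r$ be defined by $\sigma_1,\dots,\sigma_r$, and let $z\in Z$ be the image of $x$. Since $d\sigma_i=-df_i$, the scheme $Z$ is smooth at $z$. The map $Z\to B$ is a finite flat homeomorphism of degree $p^r$. Hence the fraction field of $\cO_{Z,z}$ is $K(f_1^{1/p},\dots,f_r^{1/p})$ and has degree $p^r$ over $K$, so it equals $L$. As $\cO_{Z,z}$ is normal, it contains $f_j^{1/p}$ for every $j>r$. Lift this element to a function $h_j$ on $B\times\bA^r$ near $z$, and put $q_j=u_j-h_j$. Then $q_j^p\equiv u_j^p-f_j$ modulo $(\sigma_1,\dots,\sigma_r)$, which gives the description of $\fa$. The second assertion follows from the hypothesis on the $df_i$, because the $\sigma_i$ and $h_j$ do not involve $u_{r+1},\dots,u_n$.
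\end{proof}

We now prove (a). By the claim, $v(\sigma_i)\geq v(\fa)$ and $v(q_j)\geq\frac1pv(\fa)$. The claim also shows that $\fa$ needs $n$ generators at $x$. So the $u_j^p-f_j$ are minimal generators, and $\ell\notin\fm_x\fa$. Hence we can write $\ell=\sum_i\alpha_i\sigma_i+\sum_j\beta_jq_j^p$ with at least one coefficient a unit.

Suppose that $\alpha_e$ is a unit. Let $D$ be the sum of $F\times\bA^n$ and the divisors of all the $\sigma_i$ and $q_j$ other than $\sigma_e$. On the stratum of $D$ through $x$, the function $\ell$ restricts to $\alpha_e\sigma_e$, which has order one. Lemma \ref{lem.Fedder}(a) gives
\[
A_X(v)\geq v(F)+(c-1)v(\fa)+v(\ell),
\]
and this suffices since $v(\ell)\geq v(\fa)$. If instead $\beta_e$ is a unit, we omit $q_e$ from $D$. Then $\ell$ restricts to $\beta_eq_e^p$, which has order $p$, and Lemma \ref{lem.Fedder}(a) gives (a) directly.

For (b), consider the monomial valuation with weight $p$ on each $\sigma_i$ and weight $1$ on each $q_j$. It has $v(\fa)=p$ and $A_X(v)=pr+n-r=pc$. Conversely, suppose that $v$ is nontrivial, that its center contains $x$, and that $A_X(v)=c\,v(\fa)$. For $D=\sum\Div(\sigma_i)+\sum\Div(q_j)$ we have $c\,v(\fa)\leq v(D)\leq A_X(v)$. By Lemma \ref{lem.Fedder}(b), the center of $v$ is a stratum of $D$. It lies in $W$ because $v(\fa)>0$, and so it equals $W$.
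\end{proof}

Next we allow the differentials to degenerate along an ideal $\fb$.

\begin{setting}\label{set.Main}
Let $Y$ be a smooth affine variety and let $\fb=(g_1,\dots,g_s)$ be a nonzero ideal on $Y$. Let $B=Y\times\bA^N=\Spec P$, with coordinates $t_1,\dots,t_N$ on $\bA^N$. Let $f=(f_1,\dots,f_m)$, $L$ and $r$ be as in Setting \ref{set.Cover}. We assume that:
\begin{enumerate}
\item[(i)] each $f_j$ belongs to $\fb^pP$,
\item[(ii)] each $g_i^{pr}$ belongs to the ideal of $r\times r$ minors of the matrix $(\partial f_j/\partial t_l)$, and
\item[(iii)] the pair $(Y,\fb^{r(p-1)})$ is KLT.
\end{enumerate}
\end{setting}

\begin{proposition}\label{prop.Base}
In Setting \ref{set.Main}, $(V_f,c_f)$ isolates $W_f$.
\end{proposition}

\begin{proof}
We again drop the subscript $f$, and we note that $pc=m+r(p-1)$. Fix a valuation $v$ over $X$ and a nonzero element $\ell=\sum_j\lambda_j(u_j^p-f_j)$ of $V$. Let $w=v|_{k(Y)}$, and choose $Y'$ and $F$ as in Lemma \ref{lem.Restrict}. Let $g$ be one of the $g_i$ which generates $\fb\cdot\cO_{Y'}$. Set
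\[
B'=Y'\times\bA^N,\qquad\alpha=\min_jv(u_j),\qquad\beta=v(g)=w(\fb).
\]

\begin{claim}\label{claim.Estimate}
We have
\[
A_X(v)-\big(c-\tfrac1p\big)v(\fa)-\tfrac1p\,v(\ell)\ \geq\ A_Y(w)-r(p-1)\beta.
\]
\end{claim}

\begin{proof}[Proof of claim]
Fix an index $e$ with $\lambda_e\neq0$.

First suppose that $\alpha<\beta$. By (i) we have $v(f_j)\geq p\beta>p\alpha$ for all $j$, and so $v(\fa)=p\alpha$. On $B'\times\bA^m$, let $D$ be the sum of the pullback of $F$ and the divisors $\Div(u_j)$ for $j\neq e$. On every line in the $u_e$-direction, $\ell$ is a polynomial of degree $p$. So Lemma \ref{lem.Fedder}(a) and \eqref{eq.Change} give
\[
A_X(v)\geq v(K_{Y'/Y})+v(F)+(m-1)\alpha+\tfrac1pv(\ell)=A_Y(w)+(m-1)\alpha+\tfrac1pv(\ell).
\]
Since $(c-\frac1p)v(\fa)=(m-1)\alpha+r(p-1)\alpha$ and $\alpha<\beta$, the claim holds in this case.

Now suppose that $\alpha\geq\beta$. By (i), the functions $f_j'=f_j/g^p$ are regular on $B'$. Their $p$th roots generate the same field $L$. Let $X'=X_{f'}=B'\times\bA^m$, with coordinates $u_j'$, and let $\fa'=\fa_{f'}$. The substitution $u_j=gu_j'$ defines a birational morphism $X'\to X$, and $v$ has a center on $X'$ because $\alpha\geq\beta$. We have
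\[
K_{X'/X}=K_{Y'/Y}+m\Div(g),\qquad\fa\cdot\cO_{X'}=g^p\fa',\qquad\ell=g^p\ell'
\]
with $0\neq\ell'\in V_{f'}$. By (ii), the $r\times r$ minors of $(\partial f_j'/\partial t_l)$ generate the unit ideal on $B'$. The vectors $\partial/\partial t_l$ are tangent to $F\times\bA^N$. Hence Lemma \ref{lem.Local} applies to $f'$ and $F\times\bA^N$ at every closed point of $W_{f'}$.

We assert that
\begin{equation}\label{eq.Upstairs}
A_{X'}(v)\geq v(F)+\big(c-\tfrac1p\big)v(\fa')+\tfrac1p\,v(\ell').
\end{equation}
If the center of $v$ on $X'$ meets $W_{f'}$, this is Lemma \ref{lem.Local}(a). Otherwise $v(\fa')=0$, and it follows from Lemma \ref{lem.Fedder}(a), since $\ell'$ has degree $p$ on every line in the $u_e'$-direction. Combining \eqref{eq.Upstairs} with \eqref{eq.Change}, the left side of the claim is at least
\[
v(F)+v(K_{Y'/Y})+m\beta-pc\beta=A_Y(w)-r(p-1)\beta.\qedhere
\]
\end{proof}

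By (iii), the right side of Claim \ref{claim.Estimate} is nonnegative, and it is positive unless $w$ is trivial. This proves condition (a) of Definition \ref{def.Isolate}.

For condition (b), observe that by (ii), Lemma \ref{lem.Local} applies to $f$, with $F$ empty, at every closed point of $W$ lying over $Y\setminus V(\fb)$. This provides a nontrivial $v$ with $A_X(v)=c\,v(\fa)$. Now let $v$ be any such valuation, and choose $\ell$ with $v(\ell)=v(\fa)$. The left side of Claim \ref{claim.Estimate} is then zero, so $w$ is trivial. Thus the center of $v$ dominates $Y$. It also lies in $W$, because $v(\fa)>0$. By Lemma \ref{lem.Local}(b), it equals $W$.
\end{proof}

Finally we show that the conclusion survives any partial normalization.

\begin{theorem}\label{thm.Main}
In Setting \ref{set.Main}, let $S$ be the integral closure of $P$ in $L$, and let $R$ be any ring with
\[
P[f_1^{1/p},\dots,f_m^{1/p}]\subseteq R\subseteq S.
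\]
Then for some $n\geq m$ there is a log canonical pair $(B\times\bA^n,\Delta)$ with exactly one log canonical center, and this center is isomorphic to $\Spec R$. If $R=P[f_1^{1/p},\dots,f_m^{1/p}]$, one may take $n=m$.
\end{theorem}

\begin{proof}
Since $P$ is normal, $S\subseteq P^{1/p}$. Hence $R$ is finite over $P$, and we can extend the list $f$ so that $R=P[f_1^{1/p},\dots,f_n^{1/p}]$. We add the new elements one at a time. By Proposition \ref{prop.Base} and Lemma \ref{lem.Divisor}, it is enough to show that each step preserves the property that $(V_f,c_f)$ isolates $W_f$.

Write $X,V,\fa,W,c$ for the objects before a step, and decorate them with $+$ after the step. The field $L$ does not change. So if $h=u^p-f_j$ is the new equation, then
\[
X^+=X\times\bA^1,\qquad V^+=V\oplus kh,\qquad\fa^+=(\fa,h),\qquad c^+=c+\tfrac1p.
\]
Let $v$ be a valuation over $X^+$ and let $w=v|_{k(X)}$. Both $w(\fa)$ and $v(h)$ are at least $v(\fa^+)$. Take $0\neq\ell\in V^+$. If $\ell\in V$, then Lemma \ref{lem.Monic} and the inductive hypothesis give
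\[
A_{X^+}(v)\geq\big(c-\tfrac1p\big)w(\fa)+\tfrac1pv(\ell)+\tfrac1pv(h)\geq c\,v(\fa^+)+\tfrac1pv(\ell).
\]
If $\ell\notin V$, then a scalar multiple of $\ell$ is monic of degree $p$ in $u$, and Lemma \ref{lem.Monic} gives
\[
A_{X^+}(v)\geq A_X(w)+\tfrac1pv(\ell)\geq c\,v(\fa^+)+\tfrac1pv(\ell).
\]
This proves condition (a) of Definition \ref{def.Isolate}.

Next suppose that $v$ is nontrivial and $A_{X^+}(v)=c^+v(\fa^+)$. Then equality holds throughout
\[
A_{X^+}(v)\geq A_X(w)+\tfrac1pv(h)\geq c\,w(\fa)+\tfrac1pv(h)\geq c^+v(\fa^+).
\]
So $A_X(w)=c\,w(\fa)$, and $w$ is nontrivial because $w(\fa)\geq v(\fa^+)>0$. Hence $w$ has center $W$. The center of $v$ therefore dominates $B$ and lies in $W^+$, so it equals $W^+$. Such a $v$ exists by Lemma \ref{lem.Local}(b), applied at a point of $W^+$ over $Y\setminus V(\fb)$.
\end{proof}

\begin{remark}
One can arrange that the index of $K_X+\Delta$ is not divisible by $p$. Repeat entries of the list $f$ until $p$ divides $n-r$, so that $c_f$ is an integer, and then take $M$ prime to $p$ in the proof of Lemma \ref{lem.Divisor}.
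\end{remark}

\section{Non-normal centers via Rees algebras}

In this section we specialize to covers of degree $p$ and deduce Theorems A and D.

\begin{corollary}\label{cor.Rees}
Suppose that $Y=\Spec C$ is a smooth affine variety and that $\fb=(g_1,\dots,g_m)$ is a nonzero ideal such that $(Y,\fb^{p-1})$ is KLT. Let $R$ be a ring with
\[
C[\fb\tau,\tau^p]\subseteq R\subseteq C[\tau].
\]
Then $\Spec R$ is the only log canonical center of a log canonical pair $(Y\times\bA^{n+1},\Delta)$ for some $n$. If $R=C[\fb\tau,\tau^p]$, one may take $n=m$.
\end{corollary}

\begin{proof}
Set $t=\tau^p$, $P=C[t]$ and $f_j=tg_j^p$. Then $f_j^{1/p}=g_j\tau$, and so $L=K(\tau)$, $r=1$ and $S=C[\tau]$. Since $\partial f_j/\partial t=g_j^p$, we are in Setting \ref{set.Main}, and Theorem \ref{thm.Main} applies.
\end{proof}

Recall that a domain $R$ is \emph{seminormal} if every element $\eta$ of its fraction field with $\eta^2,\eta^3\in R$ belongs to $R$.

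\begin{theorem}\label{thm.Small}
There is a log canonical pair $(\bA^{2p+1},\Delta)$ with exactly one log canonical center $W$. The variety $W$ has dimension $p+1$, and it is neither seminormal nor $\mathrm{S}_2$.
\end{theorem}

\begin{proof}
Let $C=k[y_1,\dots,y_p]$ and $\fb=(y_1^2,y_2,\dots,y_p)$. By Lemma \ref{lem.Fedder}(b), every valuation $w$ over $Y=\bA^p$ satisfies
\[
A_Y(w)\geq\textstyle\sum_iw(y_i)\geq\big(p-\tfrac12\big)w(\fb).
\]
So $(Y,\fb^{p-1})$ is KLT. By Corollary \ref{cor.Rees}, the spectrum $W$ of
\[
R=C[\fb\tau,\tau^p]=\bigoplus_{i\geq0}\fb^{(i\bmod p)}\,\tau^i
\]
is the only log canonical center of a log canonical pair on $\bA^{2p+1}$. Here $\fb^{(i\bmod p)}$ is the ordinary power of $\fb$ whose exponent is the remainder of $i$ modulo $p$.

The normalization of $R$ is $C[\tau]$. The module $C[\tau]/R$ is nonzero and is killed by $\fb^{p-1}$, so its support has codimension at least $p\geq2$. Thus $R$ is regular in codimension one but not normal, and so it is not $\mathrm{S}_2$.

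Finally, $y_1\tau\notin R$, while $(y_1\tau)^i\in R$ for all $i\geq2(p-1)$. If $\eta$ is the highest power of $y_1\tau$ which is not in $R$, then $\eta^2,\eta^3\in R$. So $R$ is not seminormal.
\end{proof}

\begin{remark}
The pair is completely explicit. The space $V$ is spanned by
\[
u_1^p-ty_1^{2p},\quad u_2^p-ty_2^p,\quad\dots,\quad u_p^p-ty_p^p.
\]
The boundary is $\Delta=\frac{2p-1}{pM}\sum_{i=1}^M\Div(\ell_i)$, where $M>p(2p-1)$ and any $p$ of the $\ell_i$ form a basis of $V$.
\end{remark}

The freedom in the choice of $R$ lets us prescribe the non-normal locus, together with its scheme structure.

\begin{theorem}\label{thm.Conductor}
Suppose that $\Sigma\subseteq\bA^d$ is a nonempty closed subscheme, where $d\geq0$. Then there is a log canonical pair on an affine space with exactly one log canonical center $W$, such that $W$ is not seminormal, its normalization is $\bA^{d+p+1}$, and its conductor subscheme is isomorphic to $\Sigma$.
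\end{theorem}

\begin{proof}
Let $Y=\bA^d\times\bA^p=\Spec C$, with coordinates $y_1,\dots,y_p$ on the second factor, and let $\fb$ be the ideal of $\Sigma\times\{0\}$. Then $A_Y(w)\geq\sum_iw(y_i)\geq p\,w(\fb)$ for all $w$, and so $(Y,\fb^{p-1})$ is KLT. Apply Corollary \ref{cor.Rees} to the ring
\[
R=C\oplus\fb\tau\oplus\tau^2C[\tau].
\]
It contains $\tau^2$ and $\tau^3$ but not $\tau$. Its normalization is $C[\tau]$ and its conductor is $\fb\oplus\fb\tau\oplus\tau^2C[\tau]$. The quotient of $R$ by the conductor is $C/\fb$.
\end{proof}

If $\fb$ is a proper ideal and $(Y,\fb^{p-1})$ is KLT, then blowing up a point of $V(\fb)$ shows that $\dim Y\geq p$. So this construction cannot produce examples in a fixed dimension for all $p$.

\begin{question}\label{quest.LargeP}
Suppose that $(X,\Delta)$ is log canonical, that $X$ is smooth, and that $p>\dim X$. Is every minimal log canonical center of $(X,\Delta)$ normal?
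\end{question}

\section{A normal center which is not Cohen--Macaulay}

We now apply Theorem \ref{thm.Main} to a cover of degree $p^2$. The ring involved is a linear quotient by the group scheme $\alpha_2$. Such quotients, and their failure to be Cohen--Macaulay, are well known; see for instance \cite{TY20}. The new point is that this one is a minimal center on a smooth variety.

\begin{theorem}\label{thm.NonCM}
Suppose that $p=2$. There is a log canonical pair $(\bA^{10},\Delta)$ whose only log canonical center is a normal variety of dimension $6$ which is not Cohen--Macaulay.
\end{theorem}

\begin{proof}
Consider the derivation $\delta=\sum_{i=1}^3y_i\,\partial/\partial x_i$ of $E=k[x_1,x_2,x_3,y_1,y_2,y_3]$, and let $S=\ker\delta$. An element of the fraction field of $S$ which is integral over $S$ lies in $E$ and is killed by $\delta$. Hence $S$ is normal.

Set $t_i=x_i^2$ and $P=k[y_1,y_2,y_3,t_1,t_2,t_3]$. The squarefree monomials in the $x_i$ form a basis of $E$ over $P$. In this basis, $\delta$ is the differential of the Koszul complex on $y_1,y_2,y_3$. That complex is exact in positive degrees, and so
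\[
S=P\oplus G\oplus P\cdot\delta(x_1x_2x_3),\qquad G=\sum_{i<j}P\cdot\delta(x_ix_j)\cong P^3/P\cdot(y_1,y_2,y_3).
\]
The module $G$ has rank two, and it needs three generators along $y_1=y_2=y_3=0$. Thus $S$ is finite but not locally free over the regular ring $P$, so it is not Cohen--Macaulay.

The same decomposition shows that $S$ has rank $4$ over $P$, and that it is generated as a $P$-algebra by the square roots of the four elements
\[
f_{ij}=t_iy_j^2+t_jy_i^2\quad(i<j),\qquad f_{123}=t_1t_2y_3^2+t_1t_3y_2^2+t_2t_3y_1^2.
\]
We check the conditions of Setting \ref{set.Main} with $Y=\bA^3$, $\fb=(y_1,y_2,y_3)$, $N=3$, $m=4$ and $r=2$. Condition (i) is clear. The Jacobian determinant of $(f_{12},f_{13})$ with respect to $(t_2,t_3)$ is $y_1^4$, and so (ii) holds by symmetry. Condition (iii) asks that $(\bA^3,\fb^2)$ be KLT, which follows from $A_Y(w)\geq3w(\fb)$. Theorem \ref{thm.Main} now realizes $\Spec S$ as the only center of a log canonical pair on $\bA^6\times\bA^4$.
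\end{proof}

\begin{question}
Is there a minimal log canonical center on a smooth variety of odd characteristic which is normal but not Cohen--Macaulay?
\end{question}

\section{Failure of Nadel vanishing}

We end with a projective version of the construction. The multiplier ideal $\cJ(X,\Delta)$ consists of the local functions $h$ such that $v(h)+A_X(v)>v(\Delta)$ for all nontrivial $v$ centered where $h$ is defined. When $(X,\Delta)$ is log canonical, it is the radical ideal of the union of the log canonical centers. In characteristic zero, Nadel's theorem gives $H^1(X,\cJ(X,\Delta)\otimes\cL)=0$ whenever $X$ is projective and $\cL-K_X-\Delta$ is ample. In particular this holds if $-(K_X+\Delta)$ is ample and $\cL$ is nef.

\begin{theorem}\label{thm.Nadel}
Let $X=\bP^1\times\bP^{2p-1}$. There is a log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample whose only log canonical center is isomorphic to $\bP^1\times\bP^{p-1}$. For every $a\geq1$ it satisfies
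\begin{align*}
h^1\big(X,\cJ(X,\Delta)\otimes\cO_X(a,0)\big)&\geq a(p-1),\\
h^1\big(X,\cJ(X,\Delta)\otimes\cO_X(a,1)\big)&\geq ap(p-2).
\end{align*}
\end{theorem}

\begin{proof}
Use coordinates $(t_0:t_1)$ on $\bP^1$ and $(y_1:\dots:y_p:u_1:\dots:u_p)$ on $\bP^{2p-1}$. Let $V\subseteq H^0(X,\cO_X(1,p))$ be spanned by the $p$ forms $t_0u_j^p-t_1y_j^p$, and set $c=2-\frac1p$. The reduced base locus of $V$ is the image $Z$ of
\[
\iota:\bP^1\times\bP^{p-1}\to X,\qquad\big((\tau_0:\tau_1),z\big)\mapsto\big((\tau_0^p:\tau_1^p),(\tau_0z:\tau_1z)\big).
\]
This map is a closed embedding, because its second component is the Segre embedding.

We show that $(V,c)$ isolates $Z$. The charts $\{t_0y_j\neq0\}$ and $\{t_1u_j\neq0\}$ cover $Z$, and by symmetry we need only consider the chart $t_0=y_1=1$. There we are in Setting \ref{set.Main}, with $Y=\bA^{p-1}$, $\fb=(1)$, $f_j=t_1y_j^p$, $m=p$ and $r=1$. Since $c_f=c$, Proposition \ref{prop.Base} handles every valuation whose center meets $Z$. If the center of $v$ misses $Z$, then $v$ vanishes on the base ideal. A nonzero $\ell\in V$ restricts to a nonzero form of degree $p$ on each fiber of $X\to\bP^1$, so it has order at most $p$ at every point. Hence $A_X(v)\geq\frac1pv(\ell)$ by Lemma \ref{lem.Fedder}(a), as required.

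Lemma \ref{lem.Divisor} now gives a log canonical pair $(X,\Delta)$ with $\cJ(X,\Delta)=\cI_Z$, where $\Delta$ has bidegree $(2-\frac1p,\,2p-1)$. So $-(K_X+\Delta)$ has bidegree $(\frac1p,1)$ and is ample.

For any line bundle $\cL$, the group $H^1(X,\cI_Z\otimes\cL)$ contains the cokernel of the restriction map $H^0(X,\cL)\to H^0(Z,\cL|_Z)$. We have $\iota^*\cO_X(a,b)=\cO(pa+b,b)$. For $\cL=\cO_X(a,0)$, the source and target have dimensions $a+1$ and $pa+1$. For $\cL=\cO_X(a,1)$, they have dimensions $2p(a+1)$ and $p(pa+2)$. Subtracting gives the two inequalities.
\end{proof}

\end{document}
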